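\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newcommand{\sz}{\hat\sigma^{\mathsf z}}
\newcommand{\sx}{\hat\sigma^{\mathsf x}}
\newcommand{\Sx}{\hat\Sigma^{\mathsf x}}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T_N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\nlra}{\nleftrightarrow}

\begin{document}

\title[Concavity and exponential decay]{Concavity and Exponential Decay for the Transverse Field Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crawford and Ioffe proved, by means of space-time random currents, that the truncated two-point functions of the transverse field Ising model decay exponentially in a positive longitudinal field. We derive their theorem from a three-line recursion which uses only the monotonicity and the concavity of the classical magnetization. The constants are explicit, and do not depend on the volume, the temperature or the transverse field. We also give a short discrete proof of their differential inequalities.
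\end{abstract}

\maketitle

\section{The model and the results}

Let $\T$ be the $d$-dimensional discrete torus of side $N$, with distance $|i-j|$. Fix translation invariant couplings $J_{ij}=J_{ji}\ge0$ which vanish for $|i-j|>R$, and put $\bar J=\sum_jJ_{ij}$. Diagonal couplings only shift the energy, so we take $J_{ii}=0$. The Hamiltonian is given by
\begin{equation}\label{eq:H}
-\cH=\frac\rho2\sum_{i,j}J_{ij}\sz_i\sz_j+h\sum_i\sz_i+\lambda\sum_i\Sx_i ,
\end{equation}
where
\[
\sz=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\sx=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Sx=\frac{I+\sx}2 .
\]
For $0<\beta<\infty$ write
\[
\la A\ra=\frac{\Tr(Ae^{-\beta\cH})}{\Tr(e^{-\beta\cH})},\qquad
\la A;B\ra=\la AB\ra-\la A\ra\la B\ra,\qquad M=\la\sz_i\ra .
\]
All statements below hold for every $N$ and every such $\beta$. Our main purpose is a simple proof of Theorem A of Crawford and Ioffe \cite{CI}, in the following explicit form.

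\begin{bigthm}\label{thm:A}
Let $h>0$, $\rho\ge0$ and $\lambda\ge0$. Put
\[
\theta=\frac{\rho\bar J}{h+\rho\bar J}<1,\qquad r=\lceil |i-j|/R\rceil .
\]
Then
\begin{equation}\label{eq:A}
\begin{gathered}
0\le\la\sz_i;\sz_j\ra\le2\theta^r,\qquad 0\le\la\Sx_i;\Sx_j\ra\le\theta^r,\\
\text{and, if $i\ne j$,}\qquad -\theta^r\le\la\sz_i;\Sx_j\ra\le0 .
\end{gathered}
\end{equation}
\end{bigthm}

Thus the bounds $c_2e^{-c_1|i-j|}$ of \cite{CI} hold with $c_2=2$ and $c_1=R^{-1}\log(1+h/(\rho\bar J))$, or with any $c_1$ if $\rho\bar J=0$. The same set-up yields the second result of \cite{CI}.

\begin{bigthm}\label{thm:B}
For $h,\rho,\lambda>0$,
\begin{equation}\label{eq:B1}
M\le h\frac{\partial M}{\partial h}+M^3+M^2\rho\frac{\partial M}{\partial\rho}-2\lambda M^2\frac{\partial M}{\partial\lambda},
\end{equation}
\begin{equation}\label{eq:B2}
-\frac{\partial M}{\partial\lambda}\le\frac M{1-M^2}\frac{\partial M}{\partial h},\qquad
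\frac{\partial M}{\partial\rho}\le\bar JM\frac{\partial M}{\partial h}.
\end{equation}
\end{bigthm}

The proof of Theorem~\ref{thm:A} in \cite{CI} rests on a space-time random current representation, a switching lemma for each of the three correlations, the FKG inequality for Poisson processes, a first passage percolation estimate, and a surgery on the connections to a ghost site. None of these is needed here. Instead, we switch the field $h$ on one layer at a time, moving away from $i$. By monotonicity, everything beyond a layer does no more for the magnetization at $i$ than an extra field $\rho\bar J$ on that layer. By concavity, the field $h$ on the layer therefore recovers at least the fraction $1-\theta$ of the magnetization that is still missing. After $r$ layers only the fraction $\theta^r$ is left for the site $j$ to influence.

Section~\ref{S:rep} rewrites the model as a limit of classical ferromagnets. Section~\ref{S:layer} contains the argument just outlined. Section~\ref{S:diff} proves Theorem~\ref{thm:B} and is not used elsewhere. In Section~\ref{S:decay} we read off the three bounds of Theorem~\ref{thm:A}.

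\smallskip
\noindent{\bf A Bibliographical Remark.}

(a) In the classical model, exponential decay at $h>0$ was obtained from the Lee--Yang theorem by Lebowitz and Penrose; see \cite{PL}, and \cite{FR} for a short version which combines analyticity with a large-field cluster expansion. These works give a rate linear in $h$ for small $h$, as does \eqref{eq:A}. The random current proof which \cite{CI} extends is due to Fern\'andez, Ioffe and Velenik \cite{Io}. Lee--Yang methods have recently given spectral gaps for quantum ferromagnets in a field \cite{RT,BGLW}.

(b) We know of no earlier appearance of Lemma~\ref{lem:layer}, but its ingredients have precedents. Preston \cite{Pr} used concavity to prove uniqueness at $h>0$. Camia, Garban and Newman \cite{CGN} bound the magnetization by passing to plus boundary conditions and then applying concavity. The recursion has the same form as the analysis of the greedy algorithm for submodular functions \cite{NWF}, which was combined with the GHS inequality in \cite{BKM}. The representation in Section~\ref{S:rep} is standard; see \cite{Io}.

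(c) Theorem~\ref{thm:B} was proved independently by Bj\"ornberg and Grimmett \cite{BG}. Here we claim only economy. Lemma~\ref{lem:ABF} is a form of the inequality of Aizenman, Barsky and Fern\'andez \cite{ABF}, our proof of it borrows from Duminil-Copin and Tassion \cite{DT}, and the possibility of passing to the limit in \cite{ABF} is mentioned in \cite{CI}.

\section{Classical representation of the model}\label{S:rep}

\subsubsection*{Ferromagnets}
A \emph{ferromagnet} on a finite set $V$ is specified by couplings $K_{uv}\in[0,\infty]$ and fields $b_u\in[0,\infty]$. It is the probability measure on $s\in\{\pm1\}^V$ proportional to the weight
\begin{equation}\label{eq:weight}
\prod_{\{u,v\}}(1+\tau_{uv}s_us_v)\prod_u(1+s_u\tanh b_u),\qquad\tau_{uv}=\tanh K_{uv}.
\end{equation}
For finite parameters this is the Gibbs measure with exponent $\sum K_{uv}s_us_v+\sum b_us_u$. We write $\E$ for its expectation, $\E(\cdot\,;\cdot)$ for the covariance, and $s_A=\prod_{u\in A}s_u$. The all-plus configuration has weight at least $1$, so expectations are continuous in the parameters, up to and including the value $\infty$.

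\subsubsection*{The space-time ferromagnet}
Let $n\ge3$, $\delta=\beta/n$ and $\tau=e^{-\delta\lambda}$. Let $D$ be the sum of the first two terms in \eqref{eq:H}, a diagonal matrix, and put $T=e^{\delta\lambda\sum_i\Sx_i}e^{\delta D}$. By the Lie product formula, $T^n\to e^{-\beta\cH}$ as $n\to\infty$, locally uniformly in $(h,\rho,\lambda)\in\mathbb C^3$. Since $\Sx$ is a projection with all entries equal to $1/2$, for $s,s'=\pm1$ we have
\begin{equation}\label{eq:entries}
\big(e^{\delta\lambda\Sx}\big)_{ss'}=\frac{e^{\delta\lambda}}2(1+\tau ss'),\qquad
\big(\Sx e^{\delta\lambda\Sx}\big)_{ss'}=\frac{e^{\delta\lambda}}2 .
\end{equation}
Expanding $\Tr(T^n)$ in the $\sz$-basis thus produces, up to a constant, the total weight of the ferromagnet on $V=\T\times\mathbb Z/n\mathbb Z$ with
\begin{itemize}
\item field $\delta h$ at every site;
\item coupling $\delta\rho J_{kl}$ on the \emph{horizontal} bond between $(k,t)$ and $(l,t)$;
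\item $\tau_{uv}=\tau$ on the \emph{vertical} bond between $u=(k,t)$ and $v=(k,t+1)$.
\end{itemize}

\subsubsection*{Representation formulas}
By \eqref{eq:entries}, inserting $\Sx_k$ into the trace deletes one vertical bond. For $A\subset\T$ let $\Sx_A=\prod_{k\in A}\Sx_k$. Let $\E_A$ be the space-time ferromagnet without the bonds $\{(k,0),(k,1)\}$, $k\in A$, and let $\mathcal Z_A$ be its total weight. For any function $F$ of the $\mathsf z$-spins,
\[
\Tr\big(F(\sz)\,\Sx_A\,T^n\big)=C\,\mathcal Z_A\,\E_A\big(F(s_{(\cdot,0)})\big),
\]
where $C>0$ depends on neither $F$ nor $A$. A nonzero orthogonal projection has positive expectation, because $e^{-\beta\cH}$ is positive definite. We may therefore take ratios and let $n\to\infty$:
\begin{align}
\frac{\la F(\sz)\,\Sx_A\ra}{\la\Sx_A\ra}&=\lim_{n\to\infty}\E_A\big(F(s_{(\cdot,0)})\big),\label{eq:rep1}\\
\frac{\la\Sx_{A\setminus\{i\}}\ra}{\la\Sx_A\ra}&=\lim_{n\to\infty}\E_A\big(1+\tau s_{(i,0)}s_{(i,1)}\big)\qquad(i\in A).\label{eq:rep2}
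\end{align}

\section{Correlation inequalities and the layer lemma}\label{S:layer}

\subsubsection*{Two classical inequalities}
The following hold for every ferromagnet. They are usually stated for finite parameters, and extend to infinite ones by continuity. Both have short proofs by duplication of variables \cite{Gi,EM}.

\emph{Griffiths' inequalities} \cite{KS,Gi}: $\E(s_A)\ge0$ and $\E(s_A;s_B)\ge0$. Hence $\E(s_A)$ is non-decreasing in every coupling and every field.

\emph{The GHS inequality} \cite{GHS}: for all sites $o,u,v$, not necessarily distinct,
\begin{equation}\label{eq:GHS}
\E(s_o;s_us_v)\le\E(s_u)\,\E(s_o;s_v)+\E(s_v)\,\E(s_o;s_u).
\end{equation}
Equivalently, $\partial^2\E(s_o)/\partial b_u\partial b_v\le0$. Hence $\E(s_o)$ is concave along every ray of fields $t\mapsto b+tc$, $t\ge0$, with $b,c\ge0$ finite.

\subsubsection*{The layer lemma}
Let $r\ge1$, and let $V$ be partitioned into layers $V_0,\dots,V_r$.

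\begin{lemma}\label{lem:layer}
Let $\E$ be a ferromagnet whose nonzero couplings join sites in the same layer or in consecutive layers. Assume that, for some $\kappa\in[0,\infty)$,
\begin{equation}\label{eq:kappa}
\sum_{v\in V_{k+1}}K_{uv}\le\kappa b_u\quad\text{and}\quad b_u<\infty\qquad(u\in V_k,\ 0\le k<r).
\end{equation}
Let $\E'$ be any ferromagnet which differs from $\E$ only in the fields on $V_r$ and in the couplings between sites of $V_r$. Then, with $\theta=\kappa/(1+\kappa)$,
\[
\E'(s_o)\ge(1-\theta^r)\,\E(s_o)\qquad(o\in V_0).
\]
\end{lemma}

\begin{proof}
Put $m=\E(s_o)$. Let $f(c)$ be the expectation of $s_o$ when the couplings inside $V_r$ are erased and the field is replaced by $c$. Let $b^k=b\mathbf 1_{V_k}$ and $a_k=f(b^0+\dots+b^{k-1})$. Then $a_0=f(0)=0$ by spin-flip symmetry, and $\E'(s_o)\ge a_r$ by Griffiths' inequalities. We claim that, for $0\le k<r$,
\begin{equation}\label{eq:key}
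m\ \le\ f\big(b^0+\dots+b^{k-1}+(1+\kappa)b^k\big)\ \le\ a_k+(1+\kappa)(a_{k+1}-a_k).
\end{equation}

For the first inequality, start from $\E$ and raise the fields on $V_{k+1},\dots,V_r$ to $\infty$. This freezes those spins at $+1$ and leaves a ferromagnet on $V_0\cup\dots\cup V_k$, in which $u\in V_k$ has field $b_u+\sum_{v\in V_{k+1}}K_{uv}\le(1+\kappa)b_u$. Raise this field to $(1+\kappa)b_u$. Then attach the outer layers again, with zero field and with the couplings used in $f$. By Griffiths' inequalities none of these steps decreases the expectation of $s_o$.

The second inequality holds because $t\mapsto f(b^0+\dots+b^{k-1}+tb^k)$ is concave and equals $a_k$ and $a_{k+1}$ at $t=0$ and $t=1$.

Rearranged, \eqref{eq:key} reads $m-a_{k+1}\le\theta(m-a_k)$. Hence $m-a_r\le\theta^rm$.
\end{proof}

Nothing is assumed about the couplings within a layer. This is why the vertical couplings, which diverge as $n\to\infty$, will cause no difficulty.

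\section{Differential inequalities}\label{S:diff}

In this section all parameters are finite. If $\E'$ is obtained from $\E$ by deleting the bond $uv$, then by \eqref{eq:weight}
\begin{equation}\label{eq:bond}
\E(F)=\frac{\E'(F)+\tau_{uv}\E'(Fs_us_v)}{1+\tau_{uv}\E'(s_us_v)} .
\end{equation}

\begin{lemma}\label{lem:ABF}
If $\E(s_u)=m$ for all $u\in V$, then for $o\in V$,
\[
m-m^3\le\sum_ub_u\,\E(s_o;s_u)+m^2\sum_{\{u,v\}}\tau_{uv}\,\E(s_o;s_us_v).
\]
\end{lemma}

\begin{proof}
Regard the fields as bonds $K_{u\g}=b_u$ to a ghost site $\g$ with $s_\g=1$. For $W\subset V\cup\{\g\}$, let $\E^W$ be the ferromagnet which keeps only the bonds inside $W$.

\emph{Step 1.} In any ferromagnet, for $o\in S\subset V$, one has the modified Simon inequality (cf.\ \cite{DT})
\begin{equation}\label{eq:Simon}
\E(s_o)\le\varphi(o):=\sum_{u\in S,\ v\notin S}\E^S(s_os_u)\,\tau_{uv}\,\E(s_v),
\end{equation}
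where $v=\g$ is allowed. We prove it for all $o\in S$ by induction on the number of nonzero bonds. If there is no bond at $o$, then $\E(s_o)=0$. Otherwise delete a bond $ow$, mark the new quantities by primes, and use \eqref{eq:bond} and Griffiths' inequalities. If $w\notin S$, then $\E(s_o)\le\varphi'(o)+\tau_{ow}\E(s_w)\le\varphi(o)$. If $w\in S$, then
\[
\E(s_o)\le\frac{\varphi'(o)+\tau_{ow}\varphi'(w)}{1+\tau_{ow}(\E^S)'(s_os_w)}\le\varphi(o),
\]
the last step by \eqref{eq:bond} for $\E^S$ with $F=s_os_u$.

\emph{Step 2.} We recall the classical random currents. A current $\mathbf n$ assigns an integer $\mathbf n_e\ge0$ to each bond $e$ of $V\cup\{\g\}$. Its weight is $\prod_eK_e^{\mathbf n_e}/\mathbf n_e!$, and its sources are the sites of odd total degree. Expanding the exponentials shows that, for $|A|$ even, $\E(s_A)$ is the total weight of currents with source set $A$ divided by that of sourceless currents.

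For an event $\mathcal E$ depending on $\mathbf n^1+\mathbf n^2$, let $[\mathcal E]^{A,B}$ be the total weight of the pairs $(\mathbf n^1,\mathbf n^2)$ in $\mathcal E$ with source sets $A$ and $B$, divided by the total weight of all sourceless pairs. Lists of sources are read modulo $2$, and $u\lra v$ means connection by bonds with $\mathbf n^1_e+\mathbf n^2_e>0$. The classical switching lemma \cite{GHS,Ai} states that
\[
[\mathcal E]^{A,uv}=[\mathcal E,\ u\lra v]^{A\triangle uv,\emptyset}.
\]
In particular,
\begin{equation}\label{eq:switch}
1-m^2=[o\nlra\g]^{\emptyset,\emptyset},\qquad
\E(s_o;s_us_v)=[o\nlra\g]^{ouv\g,\emptyset},
\end{equation}
where again $v=\g$ is allowed.

Let $\cW_z$ be the set of sites not connected to $z$. The event $\{\cW_z=W\}$ forces both currents to vanish on the bonds leaving $W$, and does not constrain them inside $W$. Therefore:
\begin{itemize}
\item[$(*)$] if one of the currents has no source in $W$, then giving it the sources $u,v\in W$ multiplies the weight of $\{\cW_z=W\}$ by $\E^W(s_us_v)$.
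\end{itemize}

\emph{Step 3.} Multiply \eqref{eq:Simon} by $[\cW_\g=S]^{\emptyset,\emptyset}$ and sum over $S\ni o$. By \eqref{eq:switch} and $(*)$,
\[
m(1-m^2)\le\sum_{u\in V}\ \sum_{v\in V\cup\{\g\}}\tau_{uv}\,\E(s_v)\,[o\nlra\g,\ v\lra\g]^{ou,\emptyset}.
\]
By \eqref{eq:switch}, a term with $v=\g$ is at most $b_u\E(s_o;s_u)$. For $v\in V$ we have $\E(s_v)=m$, and we decompose the bracket according to $\cW_o=W$. Only sets $W$ which contain $v,\g$ and do not contain $o,u$ contribute. Summing over these, and using the switching lemma, $(*)$ and $\E^W(s_v)\le m$, we find that the bracket equals
\begin{align*}
\sum_W[\cW_o=W]^{ouv\g,v\g}&=\sum_W\E^W(s_v)\,[\cW_o=W]^{ouv\g,\emptyset}\\
&\le m\,[o\nlra\g,\ o\lra u,\ o\nlra v]^{ouv\g,\emptyset}.
\end{align*}
The last event is disjoint from the one with $u$ and $v$ exchanged. By \eqref{eq:switch}, their weights add up to at most $\E(s_o;s_us_v)$.
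\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:B}}
Let $\E$ be the space-time ferromagnet. By translation invariance all its sites have the same magnetization $m=\Tr(\sz_iT^n)/\Tr(T^n)$. Since the convergence of $T^n$ is locally uniform in the complex parameters, $m$ and its derivatives converge to $M<1$ and its derivatives. It is thus enough to prove \eqref{eq:B1} and \eqref{eq:B2} for $m$. Differentiation gives
\begin{gather*}
\partial_hm=\delta\sum_u\E(s_o;s_u),\qquad
\rho\,\partial_\rho m=\sum_{\text{horizontal}}K_{uv}\,\E(s_o;s_us_v),\\
-\partial_\lambda m=\frac{\delta\tau}{1-\tau^2}\sum_{\text{vertical}}\E(s_o;s_us_v),
\end{gather*}
and all summands are non-negative. As $\tanh K\le K$ and $1-\tau^2\le2\delta\lambda$, Lemma~\ref{lem:ABF} yields \eqref{eq:B1}. Summing \eqref{eq:GHS} over the horizontal bonds, with weights $K_{uv}$, yields the second inequality in \eqref{eq:B2}.

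For the first one, delete a vertical bond $uv$ and put
\[
q=1+\tau\E'(s_us_v)\ge1,\qquad X=\E'(s_o;s_us_v)\ge0,\qquad G=\E(s_o;s_u+s_v).
\]
By \eqref{eq:bond}, this bond contributes $\delta\tau X/q^2$ to $-\partial_\lambda m$, and $q\,\E(s_u+s_v)=(1+\tau)\E'(s_u+s_v)$. Differentiating the last identity in $b_o$ gives
\[
qG+2m\tau X=(1+\tau)\,\E'(s_o;s_u+s_v).
\]
By \eqref{eq:GHS} and Griffiths' inequalities, $X\le m\,\E'(s_o;s_u+s_v)$. Since $2\tau\le1+\tau$, it follows that $(1+\tau)(1-m^2)X\le mqG$. The contribution of the bond is therefore at most $\delta mG/(2(1-m^2))$. Each site lies on two vertical bonds, so these bounds add up to $m\,\partial_hm/(1-m^2)$. \qed

\section{Proof of Theorem A: Exponential decay}\label{S:decay}

If $i=j$, the first two quantities in \eqref{eq:A} are variances of observables of norm one, and lie in $[0,1]$. So let $i\ne j$, and put $o=(i,0)$. Place the site $(l,t)$ of the space-time ferromagnet in the layer $V_k$ with
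\[
k=\min\{r,\lceil|l-i|/R\rceil\}.
\]
Vertical bonds stay within a layer, and horizontal bonds change $k$ by at most one. The horizontal couplings at a site add up to $\delta\rho\bar J$ and the field is $\delta h$. Hence \eqref{eq:kappa} holds with $\kappa=\rho\bar J/h$, for every $n$ and whichever vertical bonds are deleted. This is the value of $\kappa$ for which $\kappa/(1+\kappa)$ is the $\theta$ of the theorem. All the sites $(j,t)$ lie in $V_r$.

Let $\hat P_j=(I+\sz_j)/2$, and define
\[
\mu(Q)=\frac{\la\sz_iQ\ra}{\la Q\ra},\qquad Q\in\{I,\ \hat P_j,\ \Sx_j,\ \Sx_i,\ \Sx_i\Sx_j\}.
\]
By \eqref{eq:rep1}, each $\mu(Q)$ is a limit of magnetizations at $o$, and so lies in $[0,1]$. The factor $\hat P_j$ makes the field at $(j,0)$ infinite, and a factor $\Sx_k$ deletes a vertical bond over $k$. Thus $\hat P_j$ and $\Sx_j$ change parameters only inside $V_r$. Lemma~\ref{lem:layer} gives the left inequalities below, and Griffiths' inequalities give the right ones:
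\begin{gather}
(1-\theta^r)\,\mu(\hat P_j)\le\mu(I)\le\mu(\hat P_j),\label{eq:m1}\\
(1-\theta^r)\,\mu(I)\le\mu(\Sx_j)\le\mu(I),\label{eq:m2}\\
(1-\theta^r)\,\mu(\Sx_i)\le\mu(\Sx_i\Sx_j)\le\mu(\Sx_i).\label{eq:m3}
\end{gather}

\subsubsection*{Proof for $\mathsf z$-correlations}
By \eqref{eq:m1},
\[
\la\sz_i;\sz_j\ra=2\la\hat P_j\ra\big(\mu(\hat P_j)-\mu(I)\big)\in[0,2\theta^r].
\]

\subsubsection*{Proof for $\mathsf{xz}$-correlations}
By \eqref{eq:m2},
\[
\la\sz_i;\Sx_j\ra=\la\Sx_j\ra\big(\mu(\Sx_j)-\mu(I)\big)\in[-\theta^r,0].
\]

\subsubsection*{Proof for $\mathsf x$-correlations}
Apply \eqref{eq:rep2} with $A=\{i,j\}$ and with $A=\{i\}$. Griffiths' inequalities give $\la\Sx_j\ra/\la\Sx_i\Sx_j\ra\le1/\la\Sx_i\ra$, which is the lower bound.

For the upper bound let $Q$ be $I$ or $\Sx_j$. The matrices $\sz_i$, $\Sx_i$, $Q$ and $\cH$ are real and symmetric, and $Q$ commutes with the first two. Transposing under the trace gives $\la\sz_i\Sx_iQ\ra=\la\Sx_i\sz_iQ\ra$. As $\sz\Sx+\Sx\sz=\sz$, both sides equal $\frac12\la\sz_iQ\ra$. In other words,
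\begin{equation}\label{eq:ratio}
2\,\frac{\la\Sx_iQ\ra}{\la Q\ra}\,\mu(\Sx_iQ)=\mu(Q).
\end{equation}
Using in turn \eqref{eq:m3}, \eqref{eq:ratio}, \eqref{eq:m2} and \eqref{eq:ratio} again,
\[
2(1-\theta^r)\frac{\la\Sx_i\Sx_j\ra}{\la\Sx_j\ra}\,\mu(\Sx_i)\le\mu(\Sx_j)\le\mu(I)=2\la\Sx_i\ra\,\mu(\Sx_i).
\]
By Griffiths' inequalities $\mu(I)=M$ is at least its value at $\rho=0$, which is $h\omega^{-1}\tanh(\beta\omega)>0$ with $\omega=(h^2+\lambda^2/4)^{1/2}$. So $\mu(\Sx_i)>0$, and we may cancel it to obtain
\[
\la\Sx_i;\Sx_j\ra\le\theta^r\la\Sx_i\Sx_j\ra\le\theta^r .
\]
This completes the proof of Theorem~\ref{thm:A}. \qed

\subsubsection*{Implications for the ground state}
The constants in \eqref{eq:A} involve neither $\beta$ nor $N$. The bounds therefore hold at $\beta=\infty$, and in every infinite volume limit of these states.

\begin{remark}
The proof of Theorem~\ref{thm:A} makes no use of translation invariance. It applies on any finite graph, with $r$ the graph distance and with site-dependent fields $\lambda_i\ge0$ and $h_i>0$, provided $\rho\sum_jJ_{ij}\le\kappa h_i$ for all $i$. It does not address decay in imaginary time, which is also obtained in \cite[Section~5]{CI} but is not part of Theorem~\ref{thm:A}.
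\end{remark}

\begin{thebibliography}{99}

\bibitem{Ai} M. Aizenman, Geometric analysis of $\varphi^4$ fields and Ising models I, II, \emph{Comm. Math. Phys.} 86 (1982), 1--48.

\bibitem{ABF} M. Aizenman, D. J. Barsky and R. Fern\'andez, The phase transition in a general class of Ising-type models is sharp, \emph{J. Stat. Phys.} 47 (1987), 343--374.

\bibitem{BG} J. E. Bj\"ornberg and G. R. Grimmett, The phase transition of the quantum Ising model is sharp, \emph{J. Stat. Phys.} 136 (2009), 231--273.

\bibitem{BGLW} S. Bravyi, D. Gosset, Y. Liu and B. Wong, Efficient quantum algorithm for Heisenberg spin systems, arXiv:2607.14401.

\bibitem{BKM} G. Bresler, F. Koehler and A. Moitra, Learning restricted Boltzmann machines via influence maximization, \emph{Proc. 51st ACM STOC} (2019).

\bibitem{CGN} F. Camia, C. Garban and C. M. Newman, The Ising magnetization exponent on $\mathbb Z^2$ is $1/15$, arXiv:1205.6612.

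\bibitem{CI} N. Crawford and D. Ioffe, Random current representation for transverse field Ising model, arXiv:0812.4834.

\bibitem{DT} H. Duminil-Copin and V. Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, \emph{Comm. Math. Phys.} 343 (2016), 725--745.

\bibitem{EM} R. S. Ellis and J. L. Monroe, A simple proof of the GHS and further inequalities, \emph{Comm. Math. Phys.} 41 (1975), 33--38.

\bibitem{FR} J. Fr\"ohlich and P.-F. Rodr\'iguez, On cluster properties of classical ferromagnets in an external magnetic field, arXiv:1512.05707.

\bibitem{Gi} J. Ginibre, General formulation of Griffiths' inequalities, \emph{Comm. Math. Phys.} 16 (1970), 310--328.

\bibitem{GHS} R. B. Griffiths, C. A. Hurst and S. Sherman, Concavity of magnetization of an Ising ferromagnet in a positive external field, \emph{J. Math. Phys.} 11 (1970), 790--795.

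\bibitem{Io} D. Ioffe, Stochastic geometry of classical and quantum Ising models, in \emph{Methods of Contemporary Mathematical Statistical Physics}, Lecture Notes in Math. 1970, Springer, 2009.

\bibitem{KS} D. G. Kelly and S. Sherman, General Griffiths' inequalities on correlations in Ising ferromagnets, \emph{J. Math. Phys.} 9 (1968), 466--484.

\bibitem{NWF} G. L. Nemhauser, L. A. Wolsey and M. L. Fisher, An analysis of approximations for maximizing submodular set functions I, \emph{Math. Programming} 14 (1978), 265--294.

\bibitem{PL} O. Penrose and J. L. Lebowitz, On the exponential decay of correlation functions, \emph{Comm. Math. Phys.} 39 (1974), 165--184.

\bibitem{Pr} C. J. Preston, An application of the GHS inequalities to show the absence of phase transition for Ising spin systems, \emph{Comm. Math. Phys.} 35 (1974), 253--255.

\bibitem{RT} C. Rayudu and J. Takahashi, Spectral gap of Lee-Yang Hamiltonians, arXiv:2607.10765.

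\end{thebibliography}

\end{document}
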